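\documentclass{article}
\usepackage{amssymb, amsthm, amsmath}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Def}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem*{Cor}{Corollary}
\newcommand{\vol}{\mathop{\mathrm{vol}}\nolimits}
\newcommand{\dist}{\mathop{\mathrm{dist}}\nolimits}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Tail asymptotics of free path lengths for arbitrary periodic scatterers.\\
Optimal remainders in Dettmann's first conjecture.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Put balls of radius $r<1/2$ at the points of $\Z^d$ and start a particle from a random point in a random direction. N\'andori, Sz\'asz and Varj\'u proved Dettmann's conjecture that the probability of a free flight longer than $t$ is asymptotic to the contribution of the maximal horizons, which here is a multiple of $1/t$. We show that the next term is a positive multiple of $t^{-1-2/d}$ and that the expansion is uniform in $r$. This answers a question of Marklof. More generally, we prove the conjecture for every open periodic set of scatterers. If the maximal horizons have dimension $k$, the relative error is $O(t^{-1/k})$ under an interior cone condition and $O(t^{-2/(k+1)})$ under an interior ball condition. Both exponents are optimal for all $d>k\ge1$. For $\mathcal C^2$ scatterers, possibly non-convex and intersecting, we determine the second term.
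\end{abstract}

\section{Introduction}

This paper is about how generally, and how accurately, Dettmann's first conjecture holds. We first describe the geometric results, starting from the simplest model. Then we turn to the question about small scatterers which motivates them.

\subsection{The geometric problem}

Let $F(t)$ be the probability that a particle, started at random among $\Z^d$-periodic balls of radius $r<1/2$, has no collision up to time $t$. The particle can achieve this by staying in a horizon, here an empty slab between the balls. Dettmann \cite{D12} computed the probability of doing so, and conjectured that the horizons of maximal dimension give the leading term of $F(t)$. N\'andori, Sz\'asz and Varj\'u \cite[Theorem 1]{NSzV14} proved this for finitely many convex $\mathcal C^3$ scatterers per cell, with curvature bounded from above. Their theorem gives no estimate of the remainder. We strengthen it in three ways.
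\begin{enumerate}
\item Convexity, smoothness and finiteness can all be dropped: the scatterers may form any open periodic set. (Dettmann had suggested that they need not be dispersing.)
\item We find the optimal remainder for Lipschitz scatterers and for scatterers of bounded curvature, and the second term of the expansion for $\mathcal C^2$ scatterers. For the balls above, this term is of exact order $t^{-1-2/d}$.
\item For principal horizons the remainder is uniform in the size of the scatterers. For a lattice of balls, so is the two-term expansion.
\end{enumerate}

Two ideas come from \cite{NSzV14}. One is to shrink the scatterers. The other is to regard a flight which is almost parallel to a horizon as a flight among small scatterers in a lower dimension, and to apply the bound of Bourgain, Golse and Wennberg \cite{BGW98} there. The concluding remarks of \cite{NSzV14} also argue heuristically that a long flight leaves a principal horizon by a distance of order $t^{-2/d}$. Our second term is the contribution of this boundary layer.

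\subsection{Motivation: small scatterers}

As $r\to0$ the natural variable is $\xi=tr^{d-1}$, and $F(t)\asymp1/\xi$ for $\xi>1$ by \cite{BGW98,GW00}. At fixed $\xi$ there is a limit law, the Boltzmann--Grad limit. It was found by Boca and Zaharescu \cite{BZ07} for $d=2$ and by Marklof and Str\"ombergsson \cite{MS10} in general; Li \cite{L24} gives a rate of convergence at fixed $\xi$. By \cite[Theorem 1.13]{MS11}, the limiting density satisfies
\begin{equation}\label{eq:MS}
\Phi(\xi)=c_{\rm BG}\,\xi^{-2}+O(\xi^{-2-2/d}),\qquad
c_{\rm BG}=\frac{\pi^{(d-1)/2}}{2^d\,d\,\Gamma(\frac{d+3}2)\,\zeta(d)}.
\end{equation}
Random lattices avoiding a paraboloid, which will describe our second term, already appear in that work.

Dettmann found the same constant $c_{\rm BG}$ by taking the two limits in the opposite order. Marklof asked for a rigorous explanation through a uniform remainder estimate, see \cite[Section 8]{NSzV14}. Theorem \ref{t4} provides one, and \eqref{eq:MS} is its limiting case. For fixed scatterers, the earlier remainder estimates known to us are planar: see P\`ene and Terhesiu \cite[Lemma 4.2]{PT21}, and B\'alint, Bruin and Terhesiu \cite{BBT23} for the dependence on $r$.

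Section \ref{sec:results} contains the definitions and the statements, and Section \ref{sec:prep} three elementary tools. In Section \ref{sec:one} we prove a finiteness lemma, which takes the place of the Proportionality lemma of \cite{NSzV14}, and deduce Theorem \ref{t1}. The other theorems are proved in Sections \ref{sec:two}--\ref{sec:four}. The examples of Section \ref{sec:ex} show that the exponents are optimal, and Section \ref{sec:rem} says what is left open.

\section{Setup and main results}\label{sec:results}

\subsection{Periodic scatterers}

\paragraph{Configuration space}
Let $d\ge2$, and let $\cL\subset\R^d$ be a lattice with dual $\cL^*$, scaled to have covolume one. The union of the scatterers is a non-empty, open, $\cL$-periodic set $\cO$. We put $\tilde Q=\R^d\setminus\cO$ and $Q=\tilde Q/\cL$, and assume $\vol Q>0$. The open ball of radius $r$ about the origin, in the space at hand, is denoted by $\cB_r$. We write $f\ll g$ for $f=O(g)$.

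\begin{Def}
The set $\cO$ satisfies the {\rm cone condition} with parameters $N,r$ if
\[ \cO=\bigcup_{i=1}^N(P_i+K_i), \]
where the $P_i$ are arbitrary periodic sets and the $K_i\supset\cB_r$ are bounded, open and convex. It satisfies the {\rm ball condition} if this holds with $N=1$ and $K_1=\cB_r$. It is {\rm smooth} if it is the union of a locally finite, $\cL$-invariant family of open sets with $\mathcal C^2$ boundary, called scatterers.
\end{Def}

The cone condition holds for finitely many arbitrary convex bodies per cell, and also when $\cO$ has Lipschitz boundary. A smooth $\cO$ satisfies the ball condition, by compactness. All configurations of \cite{NSzV14} satisfy the ball condition. They are smooth if their scatterers are bounded or are cylinders along lattice subspaces.

\paragraph{Free flights}
Let $\tau(q,v)=\inf\{s>0:q+sv\in\cO\}$ and $F(t)=\mu(\tau>t)$, where $\mu$ is the uniform probability on $Q\times S^{d-1}$. It is more convenient to take $(q,v)$ uniform in $\R^d/\cL\times S^{d-1}$ and to work with
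\[ G(t)=\PP\big([q,q+tv]\subset\tilde Q\big)=\vol Q\cdot F(t). \]
This function is convex (Section \ref{sec:chords}), and $G'$ denotes its left derivative. For a billiard with piecewise smooth boundary, $-G'(t)$ is a constant multiple of the probability that the free path between two consecutive collisions is at least $t$.

\subsection{Horizons}

Let $k$ be the largest dimension of an affine subspace contained in $\tilde Q$, and put
\[ m=d-k,\qquad \sigma_k=\vol S^{k-1}/\vol S^{d-1}. \]
We assume $k\ge1$, since otherwise $\tau$ is bounded. Let $\cV$ be the set of $k$-dimensional linear subspaces with a translate in $\tilde Q$. They are \emph{lattice subspaces}, that is, they are spanned by vectors of $\cL$, because the closure of a linear subspace in the torus is a subtorus.

For a lattice subspace $V$, let $\Pi=\Pi_V$ be the orthogonal projection onto $V^\perp$, and let $\ell_V$ be the covolume of $\Lambda_V=\cL\cap V$ in $V$. The torus $\T_V=V^\perp/\Pi\cL$ has volume $1/\ell_V$. We call $U_V=\Pi\cO$ the \emph{shadow} and put $B_V=V^\perp\setminus U_V$.

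A \emph{maximal horizon} $H$ is the image in $Q$ of $B_H+V$, where $V\in\cV$ and $B_H$ is a connected component of $B_V$. It is \emph{principal} if $m=1$ and \emph{incipient} if $B_H$ has measure zero. Let $\mathbb H$ be the set of non-incipient maximal horizons, and set
\[ F_H(t)=\mu\big(q+sv\in H\text{ for all }s\in[0,t]\big). \]
Dettmann's first conjecture states that $F(t)\sim\sum_{H\in\mathbb H}F_H(t)$. The leading constant will be
\begin{equation}\label{eq:C}
C=\sigma_k\sum_{V\in\cV}\ell_V\vol\big\{(y,w)\in\T_V\times V^\perp:[y,y+w]\subset B_V\big\}.
\end{equation}
Under the cone condition, no point of $\partial B_V$ is a density point of $B_V$. So $\partial B_V$ is a null set, and $C>0$ exactly when $\mathbb H\ne\emptyset$.

\subsection{Main results}

\begin{thm}\label{t1}
For every open periodic $\cO$, the set $\cV$ and the constant $C$ are finite, and as $t\to\infty$
\[ G(t)=Ct^{-m}+o(t^{-m}),\qquad
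\vol Q\sum_{H\in\mathbb H}F_H(t)=Ct^{-m}\big(1+O(t^{-2})\big). \]
Hence $F(t)\sim\sum_{H\in\mathbb H}F_H(t)$, unless the right hand side vanishes for all large $t$.
\end{thm}

There is no rate of convergence in this generality (Example 2).

\begin{thm}\label{t2}
Put $\gamma=1/k$ under the cone condition and $\gamma=2/(k+1)$ under the ball condition. Then
\[ G(t)=Ct^{-m}+O(t^{-m-\gamma}),\qquad -G'(t)=mCt^{-m-1}+O(t^{-m-1-\gamma}). \]
For all $d>k\ge1$ both values of $\gamma$ are optimal, even for one convex scatterer per cell.
\end{thm}

Write points of $\R^k$ as $x=(x_1,x')\in\R\times\R^{k-1}$. Let $\Xi$ be a Haar-random affine lattice of covolume one in $\R^k$, and put
\[ \theta_k=\EE\min\{x_1+\tfrac12|x'|^2:\ x\in\Xi,\ x_1>0\}\in(0,\infty). \]
For example, $\theta_1=1/2$.

\begin{thm}\label{t3}
Let $\cO$ be smooth and $\gamma=2/(k+1)$. Then
\[ G(t)=Ct^{-m}+C't^{-m-\gamma}+o(t^{-m-\gamma}), \]
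with the finite constant
\begin{equation}\label{eq:Cprime}
C'=2\sigma_k\sum_{V\in\cV}\ell_V\int_{\partial^*B_V/\Pi\cL}\Theta(y)
\int_{\{w:\,[y,y+w]\subset B_V\}}|w\cdot\nu(y)|^\gamma\,dw\,d\cH^{m-1}(y).
\end{equation}
If the scatterers have positive curvature and $\mathbb H\neq\emptyset$, then $C'>0$.
\end{thm}

Here $\cH^{m-1}$ is Hausdorff measure, $\partial^*B_V$ is the set of boundary points with a unique normal $\nu(y)$, and $\Theta(y)\ge0$ is a mean penetration depth. Precise definitions are given in Section \ref{sec:three}. Suppose that, modulo $\Lambda_V$, the subspace $y+V$ touches just one scatterer at just one point, and that the second fundamental form $S$ at this point is positive definite on $V$. Then
\begin{equation}\label{eq:Theta}
\Theta(y)=\theta_k\,\EE\left(\frac{\ell_V^2\det(S|_V)}{S(u)}\right)^{1/(k+1)},
\end{equation}
where $u$ is uniform on the unit sphere of $V$.

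In the last theorem nothing is assumed about $k$ or $\vol Q$. We put $C_{\rm pr}=C$ if $k=d-1$ and $C_{\rm pr}=0$ otherwise. The symbol $\sum'$ denotes a sum over the primitive vectors $n\in\cL^*$, one from each pair $\pm n$.

\begin{thm}\label{t4}
Let $0<r\le1$ and $\xi=tr^{d-1}\ge1$.

{\rm(a)} Put $\gamma=1/(d-1)$ under the cone condition with parameters $N,r$, and $\gamma=2/d$ under the ball condition with radius $r$. Then
\[ \big|G(t)-C_{\rm pr}/t\big|+\big|tG'(t)+C_{\rm pr}/t\big|\ll N\xi^{-1-\gamma}, \]
with a constant depending only on $\cL$.

{\rm(b)} Let $\cO=\cL+\cB_r$. As $\xi\to\infty$, uniformly in $r$,
\begin{align*}
G(t)={}&\frac{\sigma_{d-1}}t\sideset{}{'}\sum_n\frac{(1-2r|n|)_+^2}{|n|}\\
&+\frac{4d\,\sigma_{d-1}\theta_{d-1}}{d+2}\,\frac{r}{t\,\xi^{2/d}}
\sideset{}{'}\sum_n(1-2r|n|)_+^{1+2/d}+o(\xi^{-1-2/d}).
\end{align*}
\end{thm}

\begin{Cor}
For $\cO=\cL+\cB_r$ we have $\xi F(t)\to c_{\rm BG}$ and $-\xi tF'(t)\to c_{\rm BG}$ whenever $r\to0$ and $\xi\to\infty$, with no restriction on the relative speed.
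\end{Cor}

\begin{proof}
Primitive vectors have density $1/\zeta(d)$. So, as $r\to0$, we have $\vol Q\to1$ and
\[ r^{d-1}C_{\rm pr}\to\frac{\vol S^{d-2}}{2\zeta(d)}\int_0^{1/2}(1-2b)^2b^{d-2}\,db=c_{\rm BG}. \]
Now apply Theorem \ref{t4}(a).
\end{proof}

\section{Lattice geometry, shrinking and chords}\label{sec:prep}

\subsection{Lattice geometry}

We use Khinchin's flatness theorem (see \cite{KL88}). There is $c_0=c_0(d)\ge1$ with the following property. If a bounded open convex set of dimension at most $d$ misses a lattice $\Lambda$, then for some $0\ne p\in\Lambda^*$ the function $x\mapsto p\cdot x$ varies by at most $c_0$ on this set.

The next lemma is a form of the upper bound of \cite{BGW98}. For a lattice $\Lambda\subset\R^j$, $j\le d$, let $\mathcal E_\Lambda(s,\rho)$ be the set of $u\in S^{j-1}$ such that some segment of length $s$ and direction $u$ misses $\Lambda+\cB_\rho$.

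\begin{Lem}\label{lem:flat}
If $u\in\mathcal E_\Lambda(s,\rho)$, then $|p|\le c_0/\rho$ and $|p\cdot u|\le c_0/s$ for some primitive $p\in\Lambda^*$. For $j\ge2$ and uniform $u$,
\begin{equation}\label{eq:flat}
\PP\big(u\in\mathcal E_\Lambda(s,\rho)\big)\ll_j\frac1s\sum_{p\in\Lambda^*,\ 0<|p|\le c_0/\rho}\frac1{|p|}\ \ll_\Lambda\ \frac1{s\rho^{j-1}}.
\end{equation}
For $j=1$ the set is empty once $s$ exceeds the covolume of $\Lambda$.
\end{Lem}

\begin{proof}
The $\rho$-neighborhood of the segment misses $\Lambda$, and $p\cdot x$ varies on it by $s|p\cdot u|+2\rho|p|$. This gives the first claim. The second follows from $\PP(|p\cdot u|\le c_0/s)\ll1/(s|p|)$, and the last is clear.
\end{proof}

\subsection{Shrinking}

The following is a periodic version of Kneser's inequality for parallel sets \cite{K51}. We write $\overline{\vol}$ for the fraction of the torus occupied by a periodic set.

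\begin{Lem}\label{lem:kneser}
Let $A\subset\R^m$ be periodic, let $K\ni0$ be bounded, open and convex, and let $0<\lambda\le1$. Then $\overline{\vol}(A+\lambda K)\ge\lambda^m\,\overline{\vol}(A+K)$.
\end{Lem}

\begin{proof}
By separability and monotone convergence, we may assume that $A$ is a finite union of cosets of the lattice. Let $\|\cdot\|$ be the gauge of $K$. Let $a=a(y)$ be the lexicographically first point of $A$ minimizing $\|y-a\|$, and put $y'=a+\lambda(y-a)$. For $b\in A$ the triangle inequality gives
\[ \|y'-b\|-\|y'-a\|\ge\|y-b\|-\|y-a\|\ge0. \]
Hence $a(y')=a(y)$, and $y\mapsto y'$ is injective. This map commutes with lattice translations, multiplies volume by $\lambda^m$, and takes $A+K$ into $A+\lambda K$.
\end{proof}

\subsection{Chords}\label{sec:chords}

Let $B$ be a closed periodic set and $e$ a unit vector. Let $\hat\tau$ be the length of the maximal segment in $B$ of direction $e$ through a uniform random point $y$, with $\hat\tau=0$ if $y\notin B$. Lebesgue measure is invariant under translation along $e$. So, given $\hat\tau\in(0,\infty)$, the position of $y$ in this segment is uniform, and
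\[ \PP([y,y+se]\subset B)=\EE(1-s/\hat\tau)_+\qquad(s>0). \]

First take $B=\tilde Q$. We see that $G$ is convex, and that
\begin{equation}\label{eq:M}
\bar G(t):=G(t)-tG'(t)=\PP(\hat\tau\ge t).
\end{equation}
Thus $\bar G(t)$ is the probability that $q$ lies on \emph{some} free segment of length $t$ and direction $v$.

Next let $B\subset\R^m$. We have $\int_0^{\hat\tau}s^{m-1}ds=(m+1)\int_0^{\hat\tau}(1-s/\hat\tau)s^{m-1}ds$. With $y$ in the torus and $w\in\R^m$, polar coordinates in $w$ therefore give
\begin{multline}\label{eq:chord}
\vol\{(y,w):y\text{ lies on a translate of }[0,w]\text{ contained in }B\}\\
=(m+1)\vol\{(y,w):[y,y+w]\subset B\}.
\end{multline}

\section{The finiteness lemma and the proof of Theorem \ref{t1}}\label{sec:one}

\subsection{The finiteness lemma}

Every free segment is parallel, up to a bounded error, to one of finitely many subspaces of dimension $k$.

\begin{Lem}[Finiteness lemma]\label{lem:fin}
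There are $W<\infty$ and a finite family $\cV'$ of $k$-dimensional lattice subspaces with the following properties.
\begin{enumerate}
\item If $[q,q+x]\subset\tilde Q$, then $|\Pi_Vx|<W$ for some $V\in\cV'$.
\item $\cV\subset\cV'$, and for $V\in\cV'$ the set $B_V$ contains no segment of length $W$.
\end{enumerate}
\end{Lem}

\begin{proof}
Enumerate the $k$-dimensional lattice subspaces as $V_1,V_2,\dots$. If the first claim fails, there are segments $[q_j,q_j+x_j]\subset\tilde Q$ with $|\Pi_{V_i}x_j|\ge j$ for all $i\le j$. Pass to a subsequence along which $|n\cdot x_j|$ converges in $[0,\infty]$ for every $n\in\cL^*$. The vectors $n$ with a finite limit form a subgroup $\Gamma$. Then $V=\Gamma^\perp$ is a lattice subspace, and $\Pi_Vx_j$ is bounded. So $V$ is contained in no $V_i$, which means that $\dim V>k$.

Project the uniform probability measures on the segments to the torus, and take a weak limit point. It is supported in the closed set $Q$. For $n\notin\Gamma$ its $n$-th Fourier coefficient vanishes, since that of the $j$-th measure is $O(1/|n\cdot x_j|)$. Hence the limit is invariant under translations by $V$, and $\tilde Q$ contains a translate of $V$. This contradicts the definition of $k$.

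Now let $V\in\cV$. Every $x\in V$ is within distance $W$ of a member of $\cV'$. By scaling, $V$ lies in the union of these members, so it is one of them. Finally, suppose $[y,y+w]\subset B_V$. Apply the first claim to $x=w+x'$, where $x'\in V$ is far from all other members of $\cV'$. This gives $|w|<W$.
\end{proof}

\subsection{Reduction to a survival probability}\label{sec:red}

Fix $V\in\cV'$ and let $t\ge2W$. If $|\Pi_V v|\le W/t$, write
\[ q=y+z,\qquad tv=w+t_wu,\qquad t_w=\sqrt{t^2-|w|^2}\ge t/2, \]
with $y,w\in V^\perp$, $z,u\in V$ and $|u|=1$. Then $(y,w)\in\T_V\times\{|w|\le W\}$ has density
\begin{equation}\label{eq:dens}
\sigma_k\ell_Vt^{-m}(1-|w|^2/t^2)^{(k-2)/2}=\sigma_k\ell_Vt^{-m}(1+O(t^{-2})).
\end{equation}
Given $(y,w)$, the variables $z\in V/\Lambda_V$ and $u$ are uniform and independent. Define
\[ f_t(y,w)=\PP_{z,u}\big(y+z+s(w+t_wu)\notin\cO\text{ for all }s\in[0,1]\big). \]
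If $[y,y+w]\subset B_V$, then $f_t=1$. The other pairs give the \emph{excess}
\[ E_V(t)=\iint_{[y,y+w]\not\subset B_V}f_t(y,w)\,dy\,dw. \]
Here and below, pairs $(y,w)$ range over $\T_V\times\{|w|\le W\}$.

By Lemma \ref{lem:fin}, every free flight of length $t$ is counted for some $V\in\cV'$. If it is counted for two of them, then $v$ is within $O(1/t)$ of their intersection. This has probability $O(t^{-m-1})$, and for $k=1$ it is impossible when $t$ is large. Therefore
\begin{equation}\label{eq:red}
G(t)=Ct^{-m}+\sigma_kt^{-m}\sum_{V\in\cV'}\ell_VE_V(t)+
\begin{cases}O(t^{-m-1}),&k\ge2,\\ O(t^{-m-2}),&k=1.\end{cases}
\end{equation}
In both cases the error is $o(t^{-m-2/(k+1)})$.

We will bound $f_t$ by the following observation. Suppose that $I\subset[0,1]$ is an interval and $D\subset V$ is an open ball of radius $\rho$, with $y+Iw+D\subset\cO$. During $I$, the $V$-component of a free flight must avoid $D+\Lambda_V$. So the flight can be free only if
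\begin{equation}\label{eq:obs}
u\in\mathcal E_{\Lambda_V}(t|I|/2,\rho).
\end{equation}

\subsection{Proof of Theorem \ref{t1}}

Lemma \ref{lem:fin} shows that $\cV$ and $C$ are finite. If $[y,y+w]\not\subset B_V$, then such $I$ and $D$ exist, because $\cO$ is open. So $f_t(y,w)\to0$ by Lemma \ref{lem:flat}. By bounded convergence $E_V(t)\to0$, and \eqref{eq:red} gives the first formula.

A segment in $B_V$ lies in a single component. If the component of $y$ is a null set, so is the set of $w$ with $[y,y+w]\subset B_V$. Thus only the countably many components of positive measure contribute to \eqref{eq:C}, and the second formula follows from \eqref{eq:dens}. \qed

\section{Proof of Theorem \ref{t2}}\label{sec:two}

Fix $V\in\cV'$. Let $\beta=1$ under the cone condition and $\beta=1/2$ under the ball condition, so that $1/\gamma=1+\beta(k-1)$. Put $\eps=t^{-\gamma}$.

\paragraph{Depth}
For $0\le\eta<1$ let
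\[ B^\eta=V^\perp\setminus\bigcup_i\Pi\big(P_i+(1-\eta)K_i\big), \]
and let $B^1=V^\perp$. These closed sets increase with $\eta$. We have $B^0=B_V$, and $B^\eta=\bigcap_{\eta'>\eta}B^{\eta'}$ for $\eta<1$. The \emph{depth} $h(y,w)$ is the least $\eta$ with $[y,y+w]\subset B^\eta$. Lemma \ref{lem:kneser}, applied to $A=\Pi P_i-[0,w]$ and $K=\Pi K_i$, gives
\begin{equation}\label{eq:layer}
\ell_V\vol\{y\in\T_V:0<h(y,w)\le\eta\}\le Nm\eta\qquad\text{for all $w$ and all $\eta>0$.}
\end{equation}

\paragraph{Deep flights rarely survive}
If $h(y,w)>\eta>0$, then \eqref{eq:obs} applies with
\begin{equation}\label{eq:box}
|I|\ge\min\{1,\eta r/(2W)\},\qquad \rho=r\eta^\beta/2.
\end{equation}
Indeed, $y+s_0w=\Pi x$ for some $s_0\in[0,1]$ and some $x\in P_i+(1-\eta)K_i$. Let $I$ consist of the $s\in[0,1]$ with $|s-s_0|\le\eta r/(2W)$. By convexity $x+\cB_{\eta r}\subset\cO$, which settles the case $\beta=1$. Under the ball condition, $y+Iw$ stays within $(1-\eta/2)r$ of the projection of one point of $P_1$, and we use $(1-\eta/2)^2+\eta/4\le1$.

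For $k\ge2$, Lemma \ref{lem:flat} now gives $f_t\ll(\eps/\eta)^{1/\gamma}$, where $1/\gamma\ge3/2$. For $k=1$ it gives $f_t=0$ once $\eta/\eps$ exceeds a constant. In all cases
\begin{equation}\label{eq:deep}
f_t(y,w)\ll\min\big\{1,(\eps/h(y,w))^{3/2}\big\}.
\end{equation}
Summing over dyadic ranges of $h$ and using \eqref{eq:layer}, we obtain
\begin{equation}\label{eq:tail}
E_V(t)\ll\eps,\qquad \iint_{h>L\eps}f_t\,dy\,dw\ll\eps L^{-1/2}\quad(L\ge1).
\end{equation}
With \eqref{eq:red}, this proves the estimate for $G$.

\paragraph{The derivative}
We repeat the argument for the function $\bar G$ of \eqref{eq:M}. Let $\bar f_t(y,w)$ be the conditional probability of $\hat\tau\ge t$. Let $\bar h(y,w)$ be the least $\eta$ such that $y$ lies on a translate of $[0,w]$ contained in $B^\eta$. If $\bar h=0$, then $\bar f_t=1$. So, by \eqref{eq:chord}, formula \eqref{eq:red} holds for $\bar G$, with $(m+1)C$ in place of $C$ and with the excess $\iint_{\bar h>0}\bar f_t$.

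If $\bar h>\eta$, then every segment of length $t$ and direction $v$ through $q$ has depth greater than $\eta$. The condition on $u$ given by \eqref{eq:obs} and \eqref{eq:box} does not depend on the position of the segment. Hence \eqref{eq:deep} holds for $\bar f_t$ and $\bar h$.

By compactness there is $\eta_0>0$ such that $B^{\eta_0}$ contains no segment of length $W$. For $\eta\le\eta_0$, we apply \eqref{eq:chord} to $B^\eta$ and $B^0$ and find
\[ \vol\{0<\bar h\le\eta\}=(m+1)\vol\{0<h\le\eta\}\ll\eta. \]
For $\eta>\eta_0$ the bound $O(\eta)$ is trivial. So the excess is again $O(\eps)$, and
\[ -tG'(t)=\bar G(t)-G(t)=mCt^{-m}+O(t^{-m-\gamma}). \]
Optimality is proved in Example 1. \qed

\section{Proof of Theorem \ref{t3}}\label{sec:three}

By \eqref{eq:tail}, the excess comes from flights of depth $O(\eps)$, where now $\eps=t^{-2/(k+1)}$. We first explain how to integrate over this boundary layer. Then we find the limit of $f_t$ inside it.

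Choose $r$ so that all inner tangent balls of radius $r$ lie in their scatterers. Then $\cO=P+\cB_r$, where $P=\{x:x+\cB_r\subset\cO\}$ is closed. Fix $V\in\cV'$ and write $B,U,\Lambda$ for $B_V,U_V,\Lambda_V$. The set $A=\Pi P$ is closed, since $P/\cL$ is compact. With $d_A=\dist(\cdot,A)$, we have
\[ U=\{d_A<r\},\qquad \partial B=\{d_A=r\},\qquad rh(y,0)=(r-d_A(y))_+. \]

\subsection{The boundary layer}

For $y\in\partial B$, let $\cN(y)$ be the non-empty set of unit vectors $\nu$ with $y+r\nu\in A$. Let $\partial^*B$ be the set where $\cN(y)$ consists of a single vector $\nu(y)$. At such a point,
\begin{equation}\label{eq:half}
y+\Delta\in U,\ \Delta\to0\quad\Longrightarrow\quad \Delta\cdot\nu(y)\ge-o(|\Delta|).
\end{equation}
Indeed, take $p\in A$ with $|y+\Delta-p|<r\le|y-p|$. Then $\Delta\cdot(p-y)>0$, and $p\to y+r\nu(y)$.

The next lemma is a first order case of the local Steiner formula for closed sets \cite{HLW04}. We include a proof.

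\begin{Lem}\label{lem:steiner}
The set $\partial B/\Pi\cL$ has finite $\cH^{m-1}$-measure. At almost every point of $\partial B\setminus\partial^*B$, the set $\cN(y)$ is a pair of opposite vectors.

Let $g_\eps\ge0$ be periodic Borel functions with $g_\eps\ll\min\{1,(\eps/(r-d_A))^{3/2}\}$ on $U$. Suppose that $g_\eps(y+\eps a\nu)\to g(y,\nu,a)$ as $\eps\to0$, for almost all $y\in\partial B$, all $\nu\in\cN(y)$ and all $a>0$. Then
\[ \frac1\eps\int_{U/\Pi\cL}g_\eps\longrightarrow
\int_{\partial B/\Pi\cL}\sum_{\nu\in\cN(y)}\int_0^\infty g(y,\nu,a)\,da\,d\cH^{m-1}(y)<\infty. \]
\end{Lem}

\begin{proof}
Rescale so that $r=4$, and put
\[ \Sigma=\{p+e:\ p\in A,\ |e|=1,\ d_A(p+3e)=3\}. \]
Take two points $x=p+e$ and $x'=p'+e'$ of $\Sigma$. From $|p+3e-p'|\ge3$ and $|p'+3e'-p|\ge3$ we get
\[ e\cdot(p-p')\ge-\tfrac16|p-p'|^2,\qquad e'\cdot(p-p')\le\tfrac16|p-p'|^2. \]
It follows that
\[ |x-x'|^2\ge\tfrac13|p-p'|^2+|e-e'|^2,\qquad e\cdot(x-x')=O(|x-x'|^2). \]
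So $e=e(x)$ is a Lipschitz function on $\Sigma$, and $\Sigma$ is locally contained in a Lipschitz graph, with tangent plane $e(x)^\perp$ almost everywhere. In particular, the compact set $\Sigma/\Pi\cL$ has finite $\cH^{m-1}$-measure.

Put $\phi_s(x)=p+se$ and $\varrho(x)=\max\{s:d_A(\phi_s(x))=s\}$. Since $|e|=1$, the tangential derivative $De$ maps $e^\perp$ into itself. Thus $\phi_s$ and $(x,s)\mapsto\phi_s(x)$ have the same Jacobian $\mathcal J(x,s)=|\det(1+(s-1)De(x))|$. It is bounded, and continuous in $s\in[3,4]$.

Every point with $d_A=s\in[3,4]$ equals $\phi_s(x)$ for some $x$ with $\varrho(x)\ge s$. This $x$ is unique where $d_A$ is differentiable, hence for almost every point. By the area formula,
\[ \frac1\eps\int_{U/\Pi\cL}g_\eps=O(\sqrt\eps)+\int_{\Sigma/\Pi\cL}\int_0^{1/\eps}
1_{\{\varrho\ge4-\eps a\}}\,g_\eps(\phi_{4-\eps a}(x))\,\mathcal J(x,4-\eps a)\,da\,d\cH^{m-1}. \]
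The integrand is $O(\min\{1,a^{-3/2}\})$. Almost everywhere it tends to
\[ 1_{\{\varrho\ge4\}}\,g(\phi_4(x),-e(x),a)\,\mathcal J(x,4), \]
because $\mathcal J(\cdot,4)$ vanishes almost everywhere on the $\phi_4$-preimage of a null set. The map $\phi_4$ takes $\{\varrho\ge4\}$ onto $\partial B$, and the preimages of $y$ correspond to the elements of $\cN(y)$. Dominated convergence and the area formula for $\phi_4$ give the limit.

We also see that $\partial B$ is rectifiable and of locally finite measure. So it has an approximate tangent plane at almost every $y$. This plane is orthogonal to each $\nu\in\cN(y)$, since $\partial B$ misses $y+r\nu+\cB_r$.
\end{proof}

\subsection{Random lattices}\label{sec:random}

Let $k\ge2$ and $D_T=\mathrm{diag}(T^{1-k},T,\dots,T)$, and let $R$ be a Haar-random element of $SO(k)$. The $J$-tuples of translates of a common lattice of given covolume form the homogeneous space $(SL_k(\R)\ltimes\R^{kJ})/(SL_k(\Z)\ltimes\Z^{kJ})$. We use the following consequence of Ratner's theorems and of \cite[Theorem 1.4]{Sh96}. It is the spherical equidistribution theorem of \cite[Section 4]{MS14}, applied to unions of translates as in Section 2.3 of that paper.

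\begin{Prop}\label{prop:equi}
Let $\Lambda\subset\R^k$ be a lattice and let $z_1,\dots,z_J\in\R^k$. As $T\to\infty$, the pair formed by $R$ and the tuple $(D_TR(\Lambda+z_j))_{j\le J}$ converges in distribution. In the limit the tuple is independent of $R$, and its law is $SL_k(\R)$-invariant.
\end{Prop}

We need three simple consequences.

(i) Let $z$ be uniform modulo $\Lambda$ and independent of $R$. Averaging over common translations preserves continuity of test functions. So the proposition also holds for $(D_TR(\Lambda+z_j-z))_j$. We denote the limit by $(\Xi_1,\dots,\Xi_J)$. Each $\Xi_j$ is a Haar-random affine lattice with the covolume $\ell$ of $\Lambda$.

(ii) By Siegel's mean value theorem \cite{Si45}, the number of points of $\Xi_j$ in a set of volume $s$ has mean and variance $s/\ell$. So the set is missed with probability at most $\ell/s$. Almost surely, $\Xi_j$ misses a given null set and meets a given set of infinite volume. Also, $\theta_k<\infty$.

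(iii) For $J=1$, statement (i) remains true if $\Lambda$ is replaced by $g_T\Lambda$, where $g_T\to1$ in $SL_k(\R)$. To see this, write $Rg_T=b_TR_T$ with $b_T$ upper triangular with positive diagonal and $R_T\in SO(k)$. Then $D_Tb_TD_T^{-1}\to1$ uniformly in $R$. The maps $R\mapsto R_T$ are diffeomorphisms tending to the identity in $\mathcal C^1$, so the law of $R_T$ tends to Haar measure in total variation.

\subsection{The penetration depth}

Fix $y\in\partial^*B$ and put $\nu=\nu(y)$. A \emph{contact} is a pair $(O,z_*)$, where $O$ is a scatterer, $z_*\in V$ and $y+z_*\in\partial O$. Contacts exist, because $y+r\nu\in\Pi P$. Since $y+V$ misses $O$, the inner normal at a contact is orthogonal to $V$. It belongs to $\cN(y)$, so it equals $\nu$.

Near the contact, $O$ is the region above the graph of a $\mathcal C^2$ function on $\nu^\perp$. Let $S\ge0$ be the restriction to $V$ of the Hessian form of this function. Consider a point $y+z_*+\Delta^\perp+\Delta^\parallel$ with $\Delta^\perp\in V^\perp$ and $\Delta^\parallel\in V$. If $\Delta^\perp=O(\eps)$ and $\Delta^\parallel=O(\sqrt\eps)$, then by Taylor's formula the condition for it to lie in $O$ reads
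\begin{equation}\label{eq:taylor}
\Delta^\perp\cdot\nu>\tfrac12S(\Delta^\parallel)+o(\eps).
\end{equation}

We call the contact \emph{non-degenerate} if $S>0$. Such a contact is isolated among the contacts of $O$, and for some $c>0$ all nearby points of $O$ satisfy
\begin{equation}\label{eq:coerc}
\Delta^\perp\cdot\nu>c|\Delta^\parallel|^2-c^{-1}|\Delta^\perp|^2.
\end{equation}
If all contacts are non-degenerate, then by compactness there are finitely many modulo $\Lambda$. We denote their positions by $z_1,\dots,z_J$ and their forms by $S_1,\dots,S_J$.

Identify $V$ with $\R^k$. For $k\ge2$ we realize the uniform direction as $u=R^{-1}e_1$, and put
\[ S^R(x')=\inf_{x_1\in\R}S(R^{-1}(x_1,x')). \]

\begin{Def}
We set $\Theta(y)=\EE X$, where $X\ge0$ is the following random variable.
\begin{itemize}
\item If $k=1$, then $X$ is the least $s\ge0$ such that $z+su$ is the position of a contact. Here $z\in V/\Lambda$ and $u=\pm1$ are uniform.
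\item If $k\ge2$ and some contact is degenerate, then $X=0$.
\item If $k\ge2$ and all contacts are non-degenerate, then
\[ X=\min_{j\le J}\ \min\{x_1+\tfrac12S_j^R(x'):\ x\in\Xi_j,\ x_1>0\}, \]
with $(\Xi_j)$ as in {\rm(i)}, independent of $R$.
\end{itemize}
\end{Def}

Let us derive \eqref{eq:Theta}, which is clear for $k=1$. For $k\ge2$ and $J=1$, a linear change of $x'$ turns $S^R$ into $|x'|^2$ and the covolume into $\ell_V\sqrt{\det S^R}$. Here $\det S^R=\det S/S(u)$ by Schur's formula. The map $(x_1,x')\mapsto(cx_1,\sqrt c\,x')$ multiplies the minimum by $c$ and the covolume by $c^{(k+1)/2}$. This gives \eqref{eq:Theta}.

\begin{Lem}\label{lem:local}
For almost every $w$ with $[y,y+w]\subset B$, and every $a>0$,
\[ f_t(y+\eps a\nu,w)\longrightarrow\PP(|w\cdot\nu|^\gamma X>a)\qquad(t\to\infty). \]
\end{Lem}

\begin{proof}
For almost every such $w$ we have $\lambda:=-w\cdot\nu>0$. For almost every such $w$, also, $(y,y+w]$ misses $\overline U$. Indeed, suppose $y+sw\in\partial B$ with $0<s\le1$. This point lies on the boundary of a ball $D\subset U$. The ball $(D-y)/s$ has $w$ on its boundary and misses the set $\{w':[y,y+w']\subset B\}$. So $w$ is not a density point of that set.

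Fix $w$ with both properties. The trajectory is
\[ s\mapsto y+(\eps a\nu+sw)+(z+st_wu),\qquad 0\le s\le1. \]
A collision requires $s=o(1)$, and then \eqref{eq:half} gives
\begin{equation}\label{eq:early}
s\le\eps(a/\lambda+o(1)).
\end{equation}
By local finiteness and compactness of $V/\Lambda$, a collision with $O$ takes place within distance $o(1)$ of a contact of $O$. These statements are uniform in $z$ and $u$.

\medskip\noindent{\bf Case 1: $k=1$.}
Here $\gamma=1$ and $\eps t_w\to1$. If $X>a/\lambda$, the preceding remarks exclude a collision for large $t$. If $X<a/\lambda$ and $t$ is large, then there is a collision at $s=X/t_w$, by \eqref{eq:taylor}. Finally, $\PP(X=a/\lambda)=0$.

\medskip\noindent{\bf Case 2: $k\ge2$, and all contacts are non-degenerate.}
Take $T=\eps^{-1/2}$, so that $T^{k-1}=\eps t$. To a contact at $z_*\in z_j+\Lambda$ we attach the point
\[ x=D_TR(z_*-z)\in D_TR(\Lambda+z_j-z). \]
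The position of the particle relative to this contact satisfies
\begin{equation}\label{eq:rel}
\Delta^\perp\cdot\nu=\eps a-\lambda s,\qquad
\frac{R\Delta^\parallel}{\sqrt\eps}=\Big(t\sqrt\eps\,\Big(\frac{st_w}{\eps t}-x_1\Big),\,-x'\Big).
\end{equation}
Note that $t\sqrt\eps\to\infty$. Consider the open caps
\[ \mathcal K_j=\{x:\ x_1>0,\ \lambda x_1+\tfrac12S_j^R(x')<a\}. \]
By (i) and Skorokhod's representation we may assume, along any sequence $t\to\infty$, that the rotations and the rescaled affine lattices converge almost surely.

Suppose that some $\Xi_j$ has a point in $\mathcal K_j$, and apply \eqref{eq:rel} to the approximating points. A suitable $s=\eps(x_1+o(1))$ gives the first coordinate of $R\Delta^\parallel/\sqrt\eps$ any prescribed value. By \eqref{eq:taylor}, there is a collision for all large $t$.

Conversely, suppose that there are collisions for arbitrarily large $t$. By \eqref{eq:early} and \eqref{eq:coerc}, they have $\Delta^\perp=O(\eps)$ and $\Delta^\parallel=O(\sqrt\eps)$. By \eqref{eq:rel} the attached points are bounded, and $x_1=s/\eps+o(1)$. By \eqref{eq:taylor} they accumulate at a point of some $\Xi_j\cap\overline{\mathcal K_j}$.

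By (ii), almost surely no $\Xi_j$ meets $\partial\mathcal K_j$. Hence
\[ f_t(y+\eps a\nu,w)\to\PP(\Xi_j\cap\mathcal K_j=\emptyset\text{ for all }j). \]
The map $(x_1,x')\mapsto(\lambda^{1-\gamma}x_1,\lambda^{-\gamma/2}x')$ has determinant one, so it preserves the law of $(\Xi_j)$. It changes the parameters $(\lambda,a)$ of the caps into $(1,a\lambda^{-\gamma})$. The limit is therefore $\PP(X>a\lambda^{-\gamma})$.

\medskip\noindent{\bf Case 3: $k\ge2$, and some contact is degenerate.}
Use only the $\Lambda$-translates of this contact. For almost every $R$ the form $S^R$ is degenerate, so the cap has infinite volume. By (ii) it almost surely contains a point of the limiting lattice. As in Case 2, this forces a collision for large $t$; that implication used only \eqref{eq:taylor}. So $f_t\to0$.
\end{proof}

\subsection{End of the proof}

We split $E_V(t)$ according to which endpoints of $[y,y+w]$ lie in $U$. Fix a large $L$. By \eqref{eq:layer} and \eqref{eq:tail}, the pairs with $0<h\le\eps/L$ or $h>L\eps$ contribute $O(\eps L^{-1/2})$. Consider the remaining pairs.

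If both endpoints lie in $U$, then both lie in the layer $\{0<h(\cdot,0)\le L\eps\}$. By \eqref{eq:layer} these pairs have measure $O(L^2\eps^2)$.

If neither endpoint lies in $U$, put $\eta=\eps/L$. The segment comes within $(1-\eta)r$ of some $p\in A$, while its endpoints are at distance at least $r$ from $p$. So it contains a full chord of $p+\cB_{(1-\eta/2)r}$, of length at least $r\sqrt\eta$. Thus \eqref{eq:obs} applies with $|I|\ge r\sqrt\eta/W$ and $\rho=r\sqrt\eta/2$, and
\[ f_t\ll t^{-1}\eta^{-k/2}=L^{k/2}\sqrt\eps. \]
These pairs have measure $O(L\eps)$, so they too contribute $o(\eps)$.

Time reversal gives $f_t(y,w)=f_t(y+w,-w)$. Letting $L\to\infty$, we conclude that
\begin{equation}\label{eq:two}
E_V(t)=2\int_{U/\Pi\cL}g_\eps(y)\,dy+o(\eps),\qquad g_\eps(y)=\int_{|w|\le W}f_t(y,w)\,dw.
\end{equation}

We apply Lemma \ref{lem:steiner}. The required bound on $g_\eps$ follows from \eqref{eq:deep}. If $y\in\partial B$ and $[y,y+w]\not\subset B$, then $h(y+\eps a\nu,w)$ stays away from zero, so $f_t(y+\eps a\nu,w)\to0$. When $\cN(y)$ is a pair of opposite vectors, this covers almost every $w$. When $y\in\partial^*B$, Lemma \ref{lem:local} treats the other $w$. Since
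\[ \int_0^\infty\PP(|w\cdot\nu|^\gamma X>a)\,da=|w\cdot\nu|^\gamma\Theta(y), \]
formulas \eqref{eq:two} and \eqref{eq:red} give the expansion with the constant \eqref{eq:Cprime}.

It remains to prove positivity. If the curvature is positive, all contacts are non-degenerate, so $\Theta>0$ on $\partial^*B$. The inner integral in \eqref{eq:Cprime} is positive by \eqref{eq:half}. If $\mathbb H\ne\emptyset$, then for some $V$ both $B$ and $U$ have positive measure. By Lemma \ref{lem:steiner}, $U$ has locally finite perimeter, and this perimeter is then non-zero. Hence the points at which $U$ has density $1/2$ have positive $\cH^{m-1}$-measure (see \cite[Theorem 3.61 and Proposition 3.62]{AFP00}). These points belong to $\partial^*B$, since two different balls in $U$ touching $y$ would give lower density greater than $1/2$. So $C'>0$. \qed

\section{Proof of Theorem \ref{t4}}\label{sec:four}

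In this section all implied constants depend only on $\cL$, and $\eps=\xi^{-\gamma}$. Note that $t\ge\xi$. Let $Y_0=c_0/r$, and let $\mathcal P$ be the set of primitive $n\in\cL^*$ with $|n|\le Y_0$, one from each pair $\pm n$. Then
\begin{equation}\label{eq:sumP}
\sum_{n\in\mathcal P}|n|^{-1}\ll Y_0^{d-1}\ll t/\xi.
\end{equation}
For $V=n^\perp$ we have $\ell_V=|n|$, and $\T_V$ is a circle of length $1/|n|$. We write $\Lambda_n,E_n$ for $\Lambda_V,E_V$, and take $W=c_0/|n|$.

\subsection{A lattice sum}

\begin{Lem}\label{lem:sum}
Let $d\ge3$, let $n\in\cL^*$ be primitive, and let $Y\ge|n|$. Then
\[ \sum_{\substack{n'\in\cL^*\setminus\R n\\|n'|\le2Y}}\frac1{\dist(n',\R n)}\ll Y^{d-1},\qquad
\sum_{\substack{p\in\Lambda_n^*\\0<|p|\le Y}}\frac1{|p|}\ll|n|Y^{d-2}. \]
\end{Lem}

\begin{proof}
In the first sum $O(Y)$ terms have distance at most $1$. Each such distance is $|n\wedge n'|/|n|\gg1/Y$, so these terms give $O(Y^2)$. For $1\le2^j\le2Y$, there are $O(Y2^{j(d-1)})$ terms with distance in $(2^j,2^{j+1}]$. Together they give $O(Y^{d-1})$.

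The lattice $\Lambda_n^*$ is the orthogonal projection of $\cL^*$ to $n^\perp$. Each $p$ in the second sum has at least $Y/|n|$ preimages $n'$ with $|n'|\le2Y$, and they satisfy $\dist(n',\R n)=|p|$. So the second bound follows from the first.
\end{proof}

\subsection{The uniform remainder}

The set $\cO$ contains a translate of $\cL+\cB_r$. So $B_{n^\perp}\ne\emptyset$ implies $2r|n|\le1$, and every principal horizon comes from some $n\in\mathcal P$. By \eqref{eq:sumP}, $C_{\rm pr}/t\ll1/\xi$. Since $0\le G\le\bar G\le1$, we may assume that $\xi$ is large.

Lemma \ref{lem:flat}, applied to $\cL$, now takes the place of Lemma \ref{lem:fin}: every free segment of length $t$ has $|n\cdot v|\le c_0/t$ for some $n\in\mathcal P$. Suppose that this inequality holds for two vectors $n\ne n'$ of $\mathcal P$. If $d=2$, then $1\le|n\wedge n'|\le2c_0^2/\xi$, which is impossible. If $d\ge3$, the cone over the set of such $v$ lies in the intersection of the unit ball with two slabs. So their probability is $O(t^{-2}/|n\wedge n'|)$. By Lemma \ref{lem:sum} and \eqref{eq:sumP}, the sum over all pairs is $O(\xi^{-2})$. As in Section \ref{sec:red}, we obtain
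\begin{equation}\label{eq:redu}
G(t)=\frac{C_{\rm pr}}t+\frac{\sigma_{d-1}}t\sum_{n\in\mathcal P}|n|E_n(t)+
\begin{cases}O(\xi^{-2}),&d\ge3,\\O(\xi^{-3}),&d=2.\end{cases}
\end{equation}

If $h(y,w)>\eta$, then \eqref{eq:box} gives $|I|\gg\eta r|n|$ and $\rho=r\eta^\beta/2$. In particular $c_0/\rho\ge|n|$. For $d\ge3$, the first inequality in \eqref{eq:flat} and Lemma \ref{lem:sum} yield
\[ f_t(y,w)\ll\frac{|n|\,(r\eta^\beta)^{2-d}}{t\eta r|n|}=\frac1{\xi\,\eta^{1/\gamma}}. \]
For $d=2$ we have $f_t=0$ once $\xi\eta$ exceeds a constant. So \eqref{eq:deep} holds with the present $\eps$, uniformly in $n$ and $\cO$. Together with \eqref{eq:layer}, it gives
\begin{equation}\label{eq:En}
|n|^2E_n(t)\ll N\eps,\qquad |n|^2\iint_{h>L\eps}f_t\,dy\,dw\ll N\eps L^{-1/2}.
\end{equation}
Now \eqref{eq:redu} and \eqref{eq:sumP} prove the estimate for $G$.

For every $\eta<1$, the set $B^\eta$ contains no interval of length $1/|n|\le W$. So the argument of Section \ref{sec:two} for $\bar G$ is uniform as well. It gives $\bar G(t)=2C_{\rm pr}/t+O(N\xi^{-1-\gamma})$, which proves (a).

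\subsection{The uniform second term}

Let $\cO=\cL+\cB_r$ and $\gamma=2/d$. Put
\[ e_n=\frac{|n|^2E_n(t)}\eps,\qquad e(b)=\frac{4\theta_{d-1}}{1+\gamma}\,b\,(1-2b)_+^{1+\gamma}. \]
Both are uniformly bounded. By \eqref{eq:redu} it is enough to show that, uniformly in $r$,
\begin{equation}\label{eq:goal}
\sum_{n\in\mathcal P}\frac{|e_n-e(r|n|)|}{|n|}=o(Y_0^{d-1})\qquad(\xi\to\infty).
\end{equation}

\paragraph{Skew lattices are rare}
Fix $0<\delta<1$. Call $n$ \emph{bad} if $\Lambda_n$ contains a primitive vector $l$ with $|l|\le\delta|n|^{1/(d-1)}$. For $d=2$ no $n$ is bad. For $d\ge3$ and a given $l$, the lattice $\cL^*\cap l^\perp$ has covolume $|l|\le Y_0$. Its successive minima are $\gg1$, and hence all $\ll Y_0$ by Minkowski's second theorem. So it has $O(Y_0^{d-1}/|l|)$ points of length at most $Y_0$.

Summing over $|l|\le\delta Y_0^{1/(d-1)}$, we find $O(\delta^{d-1}Y_0^d)$ bad vectors. Any $Z$ distinct non-zero vectors of $\cL^*$ satisfy $\sum|n|^{-1}\ll Z^{1-1/d}$. So the bad vectors contribute $O(\delta^{(d-1)^2/d}Y_0^{d-1})$ to \eqref{eq:goal}.

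\paragraph{The other vectors}
Since $\delta$ is arbitrary, it remains to prove that $e_n-e(r|n|)\to0$ along any sequence of triples $(r,t,n)$ with $\xi\to\infty$ and $n$ not bad. Identify $n^\perp$ isometrically with $\R^{d-1}$. Passing to a subsequence, we may assume that $b=r|n|\to b_0$. By Mahler's criterion, we may also assume that $|n|^{-1/(d-1)}\Lambda_n$ converges.

Use the coordinates $\alpha=n\cdot y\in\R/\Z$ and $\omega=n\cdot w\in[-c_0,c_0]$. The shadow is $\Z+(-b,b)$. A segment with $0<h<1$ has an endpoint in the shadow. The pairs $(\alpha,\omega)$ with $h\le L\eps$ and both endpoints in the shadow have measure $O(L^2\eps^2)$. By \eqref{eq:En}, time reversal and central symmetry,
\[ e_n=4b\int_0^\infty\!\!\int_{-c_0}^{c_0}1_{\{0<\alpha<1/2\}}\,f_t\,d\omega\,da+o(1),\qquad \alpha=b(1-\eps a). \]
The integrand is $O(\min\{1,a^{-3/2}\})$ by \eqref{eq:deep}. If $b_0=0$ or $b_0>1/2$, it follows that $e_n\to0=e(b_0)$.

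Let $0<b_0\le1/2$. For $\omega\notin[0,1-2b_0]$ the depth stays away from zero, so $f_t\to0$. For $0<\omega<1-2b_0$, only the balls centered on $\Lambda_n$ can be hit. At $s=\eps bx_1$, where $0\le x_1<a/\omega$, their sections at the height of the particle have squared radius
\[ 2r^2\eps\,(a-\omega x_1+O(\eps)). \]
For larger $x_1$ the sections are empty.

Divide the coordinate along $u$ by $t\eps b$ and the other $d-2$ coordinates by $r\sqrt\eps$. The product of these $d-1$ scales is $\xi\eps^{d/2}|n|=|n|$, the covolume of $\Lambda_n$. The ratio of the two scales is $t|n|\sqrt\eps\gg\xi^{1-1/d}\to\infty$. By (iii) of Section \ref{sec:random}, the rescaled lattice $\Lambda_n-z$ converges in distribution to a Haar-random affine lattice of covolume one. (For $d=2$ it has this law exactly.)

As in Case 2 of Lemma \ref{lem:local}, the limit of $f_t$ is the probability that this lattice misses $\{x_1>0,\ \omega x_1+\frac12|x'|^2<a\}$. Its integral over $a$ is $\theta_{d-1}\omega^\gamma$. Integrating over $0<\omega<1-2b_0$ gives $e_n\to e(b_0)$. This proves \eqref{eq:goal}. \qed

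\section{Examples}\label{sec:ex}

\paragraph{Example 1: Balls and cross-polytopes.}
Fix $d>k\ge1$ and $p\in\{1,2\}$, and let
\[ \cO=\Z^d+\{x:\|x\|_p<\varrho\},\qquad (m-1)2^{-p}<\varrho^p<m2^{-p}. \]
Keeping $m$ coordinates close to $1/2$ gives an open family of free affine subspaces of dimension $k$. An affine subspace of dimension $k+1$ contains a point with $k+1$ zero coordinates, and such a point lies in $\cO$. So the maximal horizons have dimension $k$, and $C>0$. For $p=2$, Theorem \ref{t3} gives $C'>0$. Hence the exponent $2/(k+1)$ is optimal.

For $p=1$, take $V=\R^k\times\{0\}$, $\eps=t^{-1/k}$ and a small $c>0$. We may assume $W\ge\sqrt m$. Let $y\in(0,1/2)^m$ satisfy $\varrho-c\eps<\|y\|_1<\varrho$. Let $y+w$ range over a fixed closed ball in $(0,1/2)^m\cap\{\|\cdot\|_1>\varrho\}$. These pairs have measure $\asymp c\eps$.

Such a flight is over the shadow for a time $O(c\eps t)$. During this time the sections of $\cO$ lie within $c\eps$ of $\Z^k$. For each $u$, the set of $z$ leading to a collision therefore has volume $O(c^k\eps^kt)=O(c^k)$. For small $c$ we get $f_t\ge1/2$, and \eqref{eq:red} gives
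\[ G(t)-Ct^{-m}\gg t^{-m-1/k}. \]
So the exponent $1/k$ is optimal too. In both cases a better remainder for $G'$ would integrate to a better one for $G$.

\paragraph{Example 2: A cusp.}
Let $d\ge3$, and let $\psi(t)\ge t^{-1/2}$ be continuous and strictly decreasing to zero, as slowly as we please. Choose a continuous non-decreasing $g:(0,1/2]\to(0,1/4]$ with $g(\psi(t))=t^{-2}$ for large $t$, and put
\[ \cO=\Z^d+\{(z,y)\in\R^{d-1}\times(0,\tfrac12):|z|<g(y)\}. \]
The slab $-1/2\le y\le0$ is a principal horizon. For $0<y<\psi(t)$ and $-1/2<w<0$, the collision probability is $O(t\cdot t^{-2(d-2)})=o(1)$. By \eqref{eq:red}, $G(t)-C/t\gg\psi(t)/t$. So Theorem \ref{t1} admits no rate, even for one scatterer per cell.

\section{Concluding remarks}\label{sec:rem}

\begin{enumerate}
\item For $\cO=\cL+\cB_r$ and $r\to0$, the convex functions $\xi\mapsto G(\xi r^{1-d})$ converge to $\int_\xi^\infty\Phi$, with $\Phi$ continuous \cite{MS10}. Their derivatives then converge too. So Theorem \ref{t4}(a) gives back \eqref{eq:MS}, including its error term.

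\item If all maximal horizons are incipient, then $C=0$ and our theorems are only upper bounds. For principal horizons this is the setting of Dettmann's second conjecture, where \cite[Theorem 2]{NSzV14} is sharper. We have not pursued that case.

\item For $G'$ we have proved the optimal remainder but not a second term. We also know no closed formula for $\theta_k$ when $k\ge2$.
\end{enumerate}

\end{document}
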